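\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nt}{{\operatorname{nt}}}
\newcommand{\ct}{{\operatorname{ct}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Cohomologically Trivial Automorphisms]
{Cohomologically Trivial Automorphisms of Surfaces of General Type in Positive Characteristic}
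\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For complex surfaces of general type, the group of automorphisms acting trivially on cohomology
has universally bounded order. We show that no such bound exists in any characteristic $p>0$.
Every finite group of affine transformations of the line acts faithfully and cohomologically trivially
on a simply connected surface of general type, and every finite cyclic group does so on non-uniruled
surfaces of any prescribed positive irregularity. Conversely, in irregularity at least three
such automorphisms exist only in the presence of a fibration by curves of geometric genus at most one.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An automorphism of a compact Riemann surface of genus at least two is determined by its action on cohomology.
By the Lefschetz Fixed Point Formula, the same is true for curves in arbitrary characteristic.
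For surfaces of general type the statement fails, and one asks by how much.
Given a smooth projective surface $S$, write
$$
\Aut_\ct(S)\subset\Aut_\nt(S)\subset\Aut(S)
$$
for the groups of \emph{cohomologically trivial} and of \emph{numerically trivial} automorphisms.
These are the automorphisms that induce the identity on $H^*(S,\ZZ_l)$ and on $H^*(S,\QQ_l)$, respectively,
for all primes $l$ different from the characteristic.
By the \emph{irregularity} $q$ we always mean the dimension of the Albanese variety.

Over the complex numbers, the study of these groups goes back to Peters \cite{Peters 1979}.
The basic fact is that \emph{the order of $\Aut_\nt(S)$ is bounded by a universal constant} for
minimal surfaces of general type. This rests on Beauville's analysis of the canonical map \cite{Beauville 1979},
and Cai \cite{Cai 2004} showed that the order is at most four once $\chi(\mathcal{O}_S)\geq 189$.
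For irregular surfaces the sharp bounds are known: the order is at most four for $q=1$, by Cai and Liu \cite{Cai; Liu 2018},
and it is at most two for $q=2$ and equals one for $q\geq 3$, by Cai, Liu and Zhang \cite{Cai; Liu; Zhang 2013}.
Recently Catanese and Frapporti \cite{Catanese; Frapporti 2026} found a regular surface for which the order is $192$.

In characteristic $p>0$, these groups were studied by Dolgachev \cite{Dolgachev 2012}
and by Dolgachev and Martin \cite{Dolgachev; Martin 2017} for Enriques surfaces, where they remain bounded,
and in \cite{Dolgachev; Martin 2021} for rational surfaces with a genus-one fibration.
For surfaces of general type, the complex arguments break down at the first step, because
without Hodge decomposition a numerically trivial automorphism need not fix the global $2$-forms.
As far as we know, it has been open whether a universal bound exists.
The purpose of this paper is to settle this question. The answer is negative, in every characteristic and for every value of the irregularity:

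\begin{maintheorem}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item Every finite subgroup of the affine group $k\rtimes k^\times$ embeds into $\Aut_\ct(S)$,
for some simply connected minimal surface of general type $S$ over $k$.
\item For all integers $n\geq 1$ and $q\geq 1$, the cyclic group $\ZZ/n\ZZ$ embeds into $\Aut_\ct(S)$,
for some minimal surface of general type $S$ over $k$ that has irregularity $q$ and is not uniruled.
\end{enumerate}
\end{maintheorem}

The groups in (i) include the elementary abelian $p$-groups of arbitrary rank, as well as the non-abelian groups
$\mathbb{F}_{p^a}\rtimes\mathbb{F}_{p^a}^\times$ for $p^a>2$. Part (ii) shows that the bound cannot be rescued by
discarding wild automorphisms or uniruled surfaces.

The surfaces are quite explicit. For instance, if $e\geq 5$ is prime to $p$, then the translations of $x$ by elements of $\mathbb{F}_{p^a}$ induce
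a cohomologically trivial action on the minimal model of
$$
z^p=x+y\bigl(y^e-(x^{p^a}-x)^{ep^2(p+1)}\bigr)^p.
$$
All our examples derive from equations $z^p=h+g$, where $h$ and $g$ are rational functions on two curves.
Birationally, these are diagonal quotients for a product of two $\alpha_p$-coverings.
The technique of constructing surfaces of general type as such quotients, and of controlling them through their singularities,
was used by Liedtke \cite{Liedtke 2008} for infinitesimal group schemes and by Ito and Schr\"oer \cite{Ito; Schroeer 2012}
for Artin--Schreier coverings. For inseparable coverings of the affine plane, see also
Miyanishi and Russell \cite{Miyanishi; Russell 1983}.

The mechanism is as follows. We start with a surface $Y$ that is not of general type, and
a large finite group $G$ acting trivially on its cohomology. A finite purely inseparable covering $X\ra Y$ has the same cohomology,
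and may well be of general type. However, $X$ is usually singular, and the exceptional curves of a resolution
are new cohomology classes, which $G$ tends to permute. The task is to place all singularities at fixed points,
and to prevent $G$ from acting on their dual graphs, while keeping the singularities mild enough for the resolution to be of general type.

By construction, our surfaces carry fibrations whose general fibers are singular curves with rational or elliptic normalization.
In large irregularity there is no other source of numerically trivial automorphisms. This is the form that the result of
Cai, Liu and Zhang takes in positive characteristic:

\begin{maintheorem}
Let $S$ be a minimal surface of general type over $k$ with $q\geq 3$ and $\Aut_\nt(S)\neq 1$.
Then $S$ has a fibration whose general fiber has geometric genus at most one, and
$\Aut_\nt(S)$ embeds into $\PGL(2,k)$ or into the group of points of an elliptic curve.
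\end{maintheorem}

\medskip
Here is the plan of the paper. Section \ref{Inseparable coverings} gives local equations for the coverings $z^p=h+g$.
In Section \ref{Resolution} we resolve their singularities, bound the symmetries of the dual graphs, and find a condition for $2$-forms to extend.
Section \ref{Action on cohomology} contains a criterion for cohomological triviality.
The simply connected examples are constructed in Section \ref{Simply connected surfaces}, and the irregular ones
in Section \ref{Irregular surfaces}. The structure result for $q\geq 3$ is proved in Section \ref{Large irregularity}.
It depends on a theorem of Weissauer about perverse sheaves on abelian varieties.

\section{Inseparable coverings of products of curves}
\label{Inseparable coverings}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.
Let $D$ be a smooth projective curve, and $h\in k(D)$ a rational function that is not a $p$-th power.
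For each closed point $P\in D$, we call
$$
c=\ord_P(dh)+1
$$
the \emph{exponent} of $h$ at $P$. It equals $1$ for almost all $P$.
In a Laurent expansion of $h$, the exponent is the smallest degree prime to $p$ that occurs. In particular $p\nmid c$.
Collecting the terms of degree divisible by $p$, and extracting a $c$-th root from the others, we find a formal uniformizer $t$ with
$$
h=h_1^p+t^c,\qquad h_1\in k((t)).
$$

Now let $C$ be a second curve, and $g\in k(C)$ a function that is not a $p$-th power.
Consider the normalization $X\ra D\times C$ in the field extension given by
$$
z^p=h+g.
$$
This is a finite universal homeomorphism of degree $p$. If $h$ has exponent $c$ at $P$, and $g$ has exponent $N$ at $Q$, then
the complete local ring of $X$ over $(P,Q)$ is the ring
$$
R_{c,N}=\text{normalization of $k[[t,u]]$ in the extension given by $(t^c+u^N)^{1/p}$}.
$$
The two prime divisors in $\Spec(R_{c,N})$ lying over $t=0$ and $u=0$ will be called the \emph{axes}.
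Note that the exponents may be negative. Everything will be reduced to roots of monomials:

\begin{lemma}
\label{monomial}
Let $f=\epsilon v_1^iv_2^j$, where $\epsilon\in k[[v_1,v_2]]$ is a unit and $i,j$ are integers with $p\nmid i$.
Then the normalization of $k[[v_1,v_2]]$ in the extension given by $f^{1/p}$ has a resolution on which
the reduced preimage of $v_1v_2=0$ is a chain with simple normal crossings. Its ends are the strict transforms of
$v_1=0$ and $v_2=0$, and its other members are projective lines. For $j=0$, the normalization is itself such a resolution.
\end{lemma}

\proof
Replacing $v_1$ by $\epsilon^{1/i}v_1$, we may assume $\epsilon=1$. The normalization is then the completion of the
affine toric surface attached to the positive quadrant in the character lattice $\ZZ^2+\ZZ\cdot(i/p,j/p)$,
and a toric resolution has the desired shape (\cite{Fulton 1993}, Section 2.6).
For $j=0$, the normalization is $k[[v_1^{1/p},v_2]]$.
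\qed

\begin{proposition}
\label{regular points}
The ring $R_{c,N}$ is regular if $c=1$, or $N=1$, or $cN<0$.
\end{proposition}

\proof
If $c<0<N$, then $t^c+u^N=t^c(1+t^{-c}u^N)$ is a unit times $t^c$.
If $c=1$ and $N>0$, then $t+u^N$ is part of a regular system of parameters.
In both cases Lemma \ref{monomial} applies with $j=0$. The remaining cases are symmetric.
\qed

\section{Resolution of the singularities}
\label{Resolution}

In this section we examine the ring $R=R_{c,N}$ for exponents of equal sign. Set $d=\gcd(c,N)$.

\begin{proposition}
\label{dual graph}
There is a resolution of $\Spec(R)$ on which the exceptional curves are projective lines and form,
together with the axes, a divisor with simple normal crossings. The dual graph of this divisor consists of a chain whose ends are the two axes, and
at most $d$ further chains, each attached by one end to the same exceptional curve $E_0$ of the first chain.
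The valuation of $E_0$ restricts to a multiple of the monomial valuation in which $t$ and $u$ have weights $|N|$ and $|c|$.
\end{proposition}

\proof
Choose a smooth toric modification $W$ of the $(t,u)$-plane whose fan contains the ray through $(|N|,|c|)$,
and call the corresponding curve the \emph{central curve}. The toric boundary of $W$ is a chain.
On each toric chart, with coordinates $w_1,w_2$, one of the characters $t^c/u^N$ and $u^N/t^c$ is regular. Therefore
$$
f=t^c+u^N=w_1^iw_2^j(1+w_1^aw_2^b),
$$
with $a,b\geq 0$ not both zero. Here $w_1^iw_2^j$ is one of $t^c,u^N$. Since $t,u$ are primitive characters and $p\nmid cN$,
the integers $i,j$ are not both divisible by $p$.

We go through the closed points of the exceptional locus of $W$. At the origin of a chart, Lemma \ref{monomial} applies,
and the resolution inserts a chain between two adjacent boundary curves. By symmetry it remains to treat the points with
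$w_1=0$ and $w_2=\lambda\neq 0$.

Suppose first $a>0$. If $p\nmid i$, then $f$ is a unit times $w_1^i$. If $p\mid i$, then $p\nmid j$, so
$$
v=w_2^j(1+w_1^aw_2^b)-\lambda^j
$$
forms together with $w_1$ a regular system of parameters, and our extension is given by $v^{1/p}$.
Either way, the normalized covering and the reduced preimage of $w_1=0$ are regular over this point, by Lemma \ref{monomial}.

Now suppose $a=0$. Then $w_1=0$ is the central curve, $i=\pm cN/d$ is prime to $p$, and $b=d$.
The polynomial $1+w_2^d$ has $d$ simple roots. If $\lambda$ is not among them, $f$ is again a unit times $w_1^i$.
If $\lambda$ is a root, $f$ is a unit times $w_1^i(w_2-\lambda)$, and Lemma \ref{monomial} attaches a
possibly empty chain of exceptional curves to the preimage $E_0$ of the central curve.

The normalized covering is homeomorphic to $W$. Hence the reduced preimage of each exceptional curve of $W$ is irreducible.
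It is smooth by the above, and purely inseparable over a projective line, so it is a projective line.
\qed

\medskip
Such a graph has few symmetries, and their number does not grow with the lengths of the chains:

\begin{corollary}
\label{symmetries}
Let $\sigma$ be a $k$-automorphism of $R$ that maps each of the two axes to itself.
Then $\sigma^{d!}$ maps every exceptional curve on the minimal resolution to itself.
\end{corollary}

\proof
We may assume that $R$ is singular. Starting with the minimal resolution, repeatedly blow up the points where the union of
axes and exceptional curves fails to have simple normal crossings. The outcome $Z$ is canonical, so $\sigma$ acts on it
and on the dual graph $\Gamma$ of this union. The resolution in Proposition \ref{dual graph} arises from $Z$ by further
blowing-ups in points of the exceptional locus. Each of these subdivides an edge or attaches a new leaf.
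Such an operation preserves the homotopy type of the graph, and does not lower the number of leaves that are exceptional curves.
Thus $\Gamma$ is a tree with at most $d$ leaves besides the axes.
Consequently $\sigma^{d!}$ fixes all leaves, and an automorphism of a finite tree that fixes all leaves is the identity.
\qed

\medskip
If the exponents are positive, then $R=k[[t,u,z]]/(z^p-t^c-u^N)$, because this hypersurface is regular outside the origin.
Its dualizing module $\omega_R$ is free of rank one.

\begin{proposition}
\label{extension of forms}
Suppose that $c,N$ are positive and coprime, and let $b\geq 0$ be an integer with
$$
\frac{b+1}{N}+\frac{1}{c}+\frac{1}{p}>1.
$$
Then the $2$-forms in $u^b\omega_R$ are regular on every resolution of $\Spec(R)$.
\end{proposition}

\proof
It suffices to treat the generator $\omega=u^bt^{1-c}du\wedge dz$ and the resolution of Proposition \ref{dual graph},
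and we may work with the affine surface $z^p=t^c+u^N$. Its coordinate ring is graded by
$$
\deg(t)=pN,\qquad \deg(u)=pc,\qquad \deg(z)=cN.
$$
These weights have no common divisor. So the function field is $K_0(\tau)$, where $K_0$ is the subfield
of degree zero and $\tau$ is homogeneous of degree one. The $\tau$-adic valuation restricts to the monomial valuation with weights $pN$ and $pc$.
Valuations extend uniquely along purely inseparable extensions, so it is the valuation of $E_0$.
The form $\omega$ is homogeneous of degree
$$
a_0=(b+1)pc+cN-(c-1)pN=pcN\left(\frac{b+1}{N}+\frac{1}{c}+\frac{1}{p}-1\right)>0.
$$
Hence $\omega=\tau^{a_0-1}d\tau\wedge\beta$ for some nonzero $1$-form $\beta$ of $K_0$, and $\omega$ has order $a_0-1\geq 0$ along $E_0$.

Let $E=\sum E_i$ be the reduced exceptional divisor, and write
$$
\operatorname{div}(\omega)+E=\sum a_iE_i+\Delta,
$$
where $\Delta$ is effective and has no exceptional component. Each $E_j\neq E_0$ is a projective line with at most two neighbors in $E$,
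so $(K+E)\cdot E_j\leq 0$ by the Adjunction Formula. If $I$ is a connected component of $E-E_0$ and $E_j\subset I$, this gives
$$
\Bigl(\sum_{E_i\subset I}a_iE_i\Bigr)\cdot E_j\leq -a_0E_0\cdot E_j\leq 0,
$$
and the last inequality is strict for one $j$. As $I$ is connected with negative-definite intersection form,
all $a_i$ with $E_i\subset I$ are positive. So $\omega$ has no poles.
\qed

\section{The action on cohomology}
\label{Action on cohomology}

Let $\pi:S\ra Y$ be a surjective morphism of smooth projective surfaces so that
the extension $k(Y)\subset k(S)$ is purely inseparable. We do not assume that $\pi$ is finite.
Fix a prime $l\neq p$, and identify $\ZZ_l(1)$ with $\ZZ_l$.

\begin{proposition}
\label{generators}
The $\ZZ_l$-module $H^*(S,\ZZ_l)$ is generated by $\pi^*H^*(Y,\ZZ_l)$ and the classes of the curves contracted by $\pi$.
If $Y$ is simply connected, so is $S$.
\end{proposition}

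\proof
Choose $\nu$ with $k(S)\subset k(Y)^{1/p^\nu}$, and let $Y_1$ be the normalization of $Y$ in the latter field.
Then $Y_1$ is smooth, and $Y_1\ra Y$ is a universal homeomorphism. After a sequence of point blowing-ups $Y_2\ra Y_1$,
we obtain a morphism $\rho:Y_2\ra S$ over $Y$ whose degree is a power of $p$.
The composition $\rho_*\rho^*$ is multiplication by this degree, so
$$
\rho_*:H^*(Y_2,\ZZ_l)\lra H^*(S,\ZZ_l)
$$
is surjective. The left side is generated by $\rho^*\pi^*H^*(Y,\ZZ_l)$ and the classes of the curves contracted by $Y_2\ra Y$.
The map $\rho_*$ sends the former onto $\pi^*H^*(Y,\ZZ_l)$, and each of the latter to zero or to a multiple of the class of a curve contracted by $\pi$.

For the second assertion, note that $\pi_1(Y_2)=\pi_1(Y)$. Since $k(S)\subset k(Y_2)$ is purely inseparable,
a connected finite \'etale covering of $S$ stays connected over $Y_2$. Hence $\pi_1(Y_2)\ra\pi_1(S)$ is surjective.
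\qed

\begin{corollary}
\label{criterion}
Suppose that $S$ is of general type, and that a finite group $G$ acts faithfully on $S$ and $Y$, with $\pi$ equivariant.
Assume that $G$ acts trivially on $H^*(Y,\ZZ_l)$ for all $l\neq p$, and maps every curve contracted by $\pi$ to itself.
Then $G$ embeds into $\Aut_\ct(S')$, where $S'$ is the minimal model of $S$.
\end{corollary}

\proof
By Proposition \ref{generators}, the action on $H^*(S,\ZZ_l)$ is trivial. The minimal model is unique, so $G$ acts faithfully on it,
and the pullback $H^*(S',\ZZ_l)\ra H^*(S,\ZZ_l)$ is equivariant and injective.
\qed

\section{Simply connected surfaces}
\label{Simply connected surfaces}

Let $G\subset k\rtimes k^\times$ be a finite subgroup. Its image in $k^\times$ is the group $\mu_s$ of $s$-th roots of unity, for some $s$ prime to $p$.
After a translation of the coordinate, $G$ consists of the maps
$$
x\longmapsto \zeta x+v,\qquad \zeta\in\mu_s,\quad v\in V,
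$$
where $V\subset k$ is a finite additive subgroup stable under $\mu_s$. As $\mu_s$ acts freely on the nonzero elements of $V$, we have
$|V|\equiv 1$ modulo $s$. Thus $L(x)=\prod_{v\in V}(x-v)$ satisfies $L(\zeta x+v)=\zeta L(x)$.

Set $c=ps+1$. Choose an integer $e\geq 5$ prime to $p$, and a positive multiple $n$ of $p^2c$ with $n\equiv 1$ modulo $s$. Define
$$
\alpha=L^n,\qquad r=\deg(\alpha),\qquad m=e(c-1)+1,\qquad N=mr-1.
$$
These choices ensure
\begin{equation}
\label{numerics}
\alpha(\zeta x+v)=\zeta\alpha(x),\qquad m\equiv 1 \bmod ps,\qquad m\geq 3c,\qquad \gcd(N,pc)=1.
\end{equation}
Consider the affine surface
$$
U:\quad z^p=x+H,\qquad H=y(y^e-\alpha^e)^{c-1}.
$$
The polynomial $H$ is monic of degree $m$ in $y$, with partial derivatives $H_x=0$ and $H_y=(y^e-\alpha^e)^{c-1}$.
So $U$ is smooth, the relation $dx=-H_ydy$ holds on it, and $\Omega=dy\wedge dz$ generates its canonical sheaf.
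By (\ref{numerics}), the group $G$ acts faithfully on $U$ via
$$
(x,y,z)\longmapsto(\zeta x+v,\ \zeta y,\ \zeta^{1/p}z+v^{1/p}).
$$

We compactify the $(x,y)$-plane to the Hirzebruch surface $Y\ra\PP^1$ that has fiber coordinate $y$ over the affine $x$-line, and fiber coordinate
$$
\eta=y/\alpha
$$
near $x=\infty$. The function $\eta$ is $G$-invariant, so the action extends to $Y$. It preserves the fiber $x=\infty$ and the section $y=\infty$,
and is therefore trivial on cohomology. Let $X\ra Y$ be the normalization in $k(U)$, and $S\ra X$ the minimal resolution.

\begin{proposition}
\label{singular locus}
The surface $X$ is smooth except over the $e$ points with $x=\infty$ and $\eta^e=1$, where its complete local ring is $R_{c,N}$.
The group $G$ maps every exceptional curve of $S\ra X$ to itself.
\end{proposition}

\proof
The part of $X$ over the affine plane is $U$. At points with $x\neq\infty$ and $y=\infty$, the function $x+H$ is a unit times $y^m$,
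so $X$ is smooth there by Lemma \ref{monomial}. Near $x=\infty$, the substitution $z_1=z/L^{nm/p}$ turns our equation into
\begin{equation}
\label{separated}
z_1^p=h(\eta)+g(x),\qquad h=\eta(\eta^e-1)^{c-1},\quad g=x/\alpha^m.
\end{equation}
The function $g$ has exponent $N$ at $x=\infty$. From $dh=(\eta^e-1)^{c-1}d\eta$ we see that $h$ has exponent $c$ at the $e$-th roots of unity,
exponent $-m$ at $\eta=\infty$, and exponent $1$ elsewhere. Proposition \ref{regular points} now gives the first assertion.
Since $G$ fixes the function $\eta$ and the point $x=\infty$, it fixes each singular point and both of its axes.
The second assertion follows from Corollary \ref{symmetries}, because $\gcd(c,N)=1$.
\qed

\medskip
It remains to see that the singularities leave enough canonical forms:

\begin{proposition}
\label{general type}
The forms $\Omega$, $x\Omega$ and $y\Omega$ are regular on $S$. In particular, $S$ is of general type.
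\end{proposition}

\proof
The three forms are regular on $U$. Its complement in $X$ consists of two irreducible curves, lying over $y=\infty$ and $x=\infty$.

At a general point of the first curve, Lemma \ref{monomial} provides a formal parameter $w$ with $z=w^{-m}$, which together with $x$ gives local coordinates.
The function $y$ has a pole of order $p$ along $w=0$. Hence $\Omega=-dx\wedge dz/H_y$ has order $p(m-1)-(m+1)$ there,
and each of the three forms has order at least
$$
p(m-2)-(m+1)\geq m-5\geq 0.
$$

For the second curve we use the chart (\ref{separated}), with $\eta$ finite and $\xi=1/x$. Its dualizing sheaf is generated by
$\omega_0=d\eta\wedge dz_1/(dg/d\xi)$, and $dg/d\xi$ vanishes to order $N-1$ at $\xi=0$.
Both $\alpha$ and $L^{nm/p}$ are $p$-th powers, because $p^2\mid n$. Therefore
$$
\Omega=\alpha L^{nm/p}\,d\eta\wedge dz_1=(\text{unit})\cdot\xi^{N-1-r-mr/p}\,\omega_0.
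$$
As $x=1/\xi$ and $y=\eta\alpha$, all three forms are regular multiples of $\xi^b\omega_0$, where
$$
b=N-1-2r-mr/p\geq r(m/2-2)-2\geq 0.
$$
So they are regular on the smooth locus of $X$. At the singular points, $\xi$ is a unit times $u$.
Using $mr=N+1$, the inequality in Proposition \ref{extension of forms} becomes
$$
2r+1/p<N/c.
$$
This holds, because $m\geq 3c$ gives $N/c\geq 3r-1/c$, and $1/p+1/c<1$.
Thus our forms are regular on $S$. Their ratios $x,y$ are algebraically independent, so the canonical map has $2$-dimensional image.
\qed

\medskip
We arrive at the first half of our main result:

\begin{theorem}
\label{affine groups}
For each finite subgroup $G\subset k\rtimes k^\times$, the minimal model $S'$ of the above surface is simply connected and of general type,
and $G$ embeds into $\Aut_\ct(S')$.
\end{theorem}

\proof
The curves contracted by $S\ra Y$ are the exceptional curves of $S\ra X$.
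In light of Propositions \ref{singular locus} and \ref{general type}, Corollary \ref{criterion} applies.
The rational surface $Y$ is simply connected, hence so are $S$ and $S'$, by Proposition \ref{generators}.
\qed

\begin{remark}
The group $G$ acts faithfully on $H^0(S,\omega_S)$, and even on the image of the canonical map, since $x$ is a ratio of canonical forms.
Over the complex numbers, the canonical map always factors over the quotient by $\Aut_\nt(S)$, and this is where the universal bound comes from.
\end{remark}

\section{Irregular surfaces}
\label{Irregular surfaces}

The surfaces of the previous section are unirational. We now replace the Hirzebruch surface by a surface without rational curves,
namely a diagonal quotient $(E\times C)/G$ with $E$ elliptic. The curve $C$ is supplied by the following observation:

\begin{lemma}
\label{cyclic covering}
Let $B$ be a smooth projective curve, $\Sigma_0\subset B$ a finite set of closed points, and $G\neq 0$ a finite cyclic group.
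Then there is a connected Galois covering $C\ra B$ with group $G$ and genus $g_C\geq 1$ that is totally ramified
over some finite set $\Sigma\supset\Sigma_0$ and \'etale elsewhere.
\end{lemma}

\proof
Write $|G|=p^an_0$ with $p\nmid n_0$. Choose $\Sigma\supset\Sigma_0$ so that $|\Sigma|$ is divisible by $n_0$ and at least $2g_B+4$.
The sheaf $\mathcal{O}_B(\Sigma)$ has an $n_0$-th root, which yields a Kummer covering of degree $n_0$ that is totally ramified over $\Sigma$ and \'etale elsewhere.
The sheaf is also globally generated, so there is a function $\varphi$ whose divisor of poles is $\Sigma$.
If $a>0$, the Witt vector $(\varphi,0,\ldots,0)$ of length $a$ defines an Artin--Schreier--Witt covering with group $\ZZ/p^a\ZZ$, \'etale outside $\Sigma$.
Its first layer $w^p-w=\varphi$ is ramified at each point of $\Sigma$, so all inertia groups there are the full group.
The compositum $C$ of the two coverings has the desired ramification. The Hurwitz Formula gives
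$2g_C-2\geq -2|G|+4(|G|-1)\geq 0$.
\qed

\medskip
Fix integers $n\geq 2$ and $q\geq 1$. Choose an ordinary elliptic curve $D$ and a curve $B$ of genus $q-1$.
Take the equation (\ref{separated}) attached to the trivial group, and pull back its two functions along
finite separable morphisms $\eta:D\ra\PP^1$ and $x:B\ra\PP^1$. This gives $h\in k(D)$ and $g\in k(B)$, which are not $p$-th powers. The field
$$
K=k(D\times B)(z),\qquad z^p=h+g
$$
is finite and separable over the function field of a surface of general type, by Proposition \ref{general type}.
Pluricanonical forms pull back injectively along separable maps. So every smooth projective surface whose function field is
finite and separable over $K$ is of general type.

Let $c_0$ be the largest absolute value of an exponent of $h$, and put $M=c_0!$. Consider the groups
$$
G=\ZZ/Mn\ZZ\quadand G_0=MG\simeq\ZZ/n\ZZ.
$$
Let $C\ra B$ be a covering as in Lemma \ref{cyclic covering}, where $\Sigma_0$ is the set of points at which the exponent of $g$ is not $1$.
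Let $X\ra D\times C$ be the normalized covering $z^p=h+g$, and $T\ra X$ its minimal resolution.
The group $G$ acts on $X$ and $T$ through its action on $C$.

\begin{proposition}
\label{stable curves}
The subgroup $G_0$ maps every exceptional curve of $T\ra X$ to itself.
\end{proposition}

\proof
At points of $C$ not lying over $\Sigma$, the map $C\ra B$ is \'etale and $g$ has exponent $1$.
By Proposition \ref{regular points}, each singularity of $X$ therefore lies over a point $(P,Q)\in D\times C$ with $Q$ fixed by $G$,
and its two exponents $c,N$ have equal sign. The group $G$ fixes this singularity and both of its axes.
The exponent $N$ depends on the covering, but $\gcd(c,N)\leq|c|\leq c_0$ regardless. Now apply Corollary \ref{symmetries}.
\qed

\medskip
The action of $G_0$ on the cohomology of $D\times C$ is not trivial in general. We remove it by twisting.
Since $D$ is ordinary, there is an \'etale isogeny of elliptic curves $E\ra D$ with kernel $G$.
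The group $G\times G$ acts on $E\times C$ and on $E\times_DT$. Its diagonal subgroup acts freely on both, because it does so on $E$.
Passing to the diagonal quotients, we get a morphism of smooth projective surfaces
$$
\pi:\ S=(E\times_DT)/G\lra Y=(E\times C)/G,
$$
which is generically purely inseparable of degree $p$. Let $G_0$ act on $S$ and $Y$ via the subgroup $0\times G_0\subset G\times G$.

\begin{theorem}
\label{cyclic groups}
The minimal model $S'$ of $S$ is of general type, has irregularity $q$, and is not uniruled.
The group $G_0\simeq\ZZ/n\ZZ$ embeds into $\Aut_\ct(S')$.
\end{theorem}

\proof
The function field of $S$ is Galois over $K$, so $S$ is of general type.
The curves contracted by $\pi$ are the images of the curves $\{a\}\times A\subset E\times_DT$, where $A\subset T$ is exceptional
and $a\in E$ is a point with the same image in $D$. Each of them is stable under $G_0$, by Proposition \ref{stable curves}.

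The elliptic curve $E$ acts on $Y$ by translation in the first factor, and $E(k)$ acts faithfully because $G$ acts faithfully on $C$.
Modulo the diagonal, we have $(0,\gamma)\equiv(-\gamma,0)$. So $G_0$ acts on $Y$ as a subgroup of $E(k)$.
Being connected, $E$ acts trivially on $H^*(Y,\ZZ_l)$. Now Corollary \ref{criterion} gives the embedding $G_0\subset\Aut_\ct(S')$.

By Proposition \ref{generators}, the injective map $\pi^*$ is bijective on $H^1$, whence
$$
H^1(S,\QQ_l)=H^1(E\times C,\QQ_l)^G=H^1(D,\QQ_l)\oplus H^1(B,\QQ_l)
$$
has dimension $2q$. Finally, $Y$ contains no rational curve, because its \'etale covering $E\times C$ contains none.
So the only rational curves on $S$ are the finitely many contracted by $\pi$, and $S$ is not uniruled.
\qed

\medskip
This completes the proof of the first theorem in the introduction.

\section{Surfaces of large irregularity}
\label{Large irregularity}

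We finally show that for $q\geq 3$, numerically trivial automorphisms always come from a fibration of small geometric genus.
Besides the Decomposition Theorem \cite{Beilinson; Bernstein; Deligne 1982}, we need the following result of Weissauer \cite{Weissauer 2016}:
\emph{Let $P$ be a simple perverse $\bar{\QQ}_l$-sheaf on an abelian variety $A$ over $k$, both defined over a finitely generated subfield.
If $\chi(A,P)=0$, then there is a nonzero abelian subvariety $E\subset A$ so that $P$ is isomorphic to all its translates by points of $E$.}

We also use the Lefschetz Fixed Point Formula in the following form. If an automorphism $\sigma\neq 1$ of a smooth projective curve $F$
acts trivially on $H^1(F,\QQ_l)$, then it has $2-2g_F$ fixed points, counted with multiplicity. Hence $g_F\leq 1$, and
in the case $g_F=1$ it is a translation.

\begin{theorem}
\label{structure}
Let $S$ be a minimal surface of general type with $q\geq 3$, and suppose that $G=\Aut_\nt(S)$ is nontrivial.
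Then there is a $G$-invariant fibration $S\ra B$ onto a curve so that the normalization $F$ of a general fiber has genus at most one.
The group $G$ acts faithfully on $F$, and by translations if the genus is one.
\end{theorem}

\proof
The group $G$ is finite \cite{Martin-Deschamps; Lewin-Menegaux 1978}. It acts trivially on $H^1(S,\QQ_l)$, and thus by translations on $\Alb(S)$.
Dividing by these translations, we obtain a $G$-invariant morphism $a:S\ra A$ to an abelian variety of dimension $q$.
Its image $Z$ is not contained in a translate of a proper abelian subvariety. Write
$$
Ra_*\bar{\QQ}_l=(Ra_*\bar{\QQ}_l)^G\oplus\mathcal{K},
$$
where $\mathcal{K}$ is the sum of the nontrivial isotypical components. By assumption, $H^*(A,\mathcal{K})=0$.
The Decomposition Theorem shows that $\mathcal{K}$ is a direct sum of shifted simple perverse sheaves of geometric origin.
None of them has cohomology. By Weissauer's theorem, each of them, and in particular its support, is invariant under a nonzero abelian subvariety.

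Recall that for a fibration of $S$ over a smooth curve with connected fibers, obtained by Stein factorization, the general fiber is
integral (\cite{Badescu 2001}, Corollary 7.3). If the fibration is $G$-invariant, the finite group $G$ acts faithfully on a general fiber.

Suppose first that $Z$ is a curve. It is not a translate of an elliptic curve, so $\mathcal{K}=0$.
In other words, $G$ acts trivially on the cohomology of every fiber of $a$. Looking at $H^0$, we see that the Stein factorization
$S\ra B$ of $a$ is $G$-invariant. The group $H^1$ of a general fiber surjects onto $H^1(F,\bar{\QQ}_l)$,
so $G$ acts trivially on the latter. The assertion now follows from the Lefschetz Formula.

Now suppose that $Z$ is a surface. Choose a dense open subset $U\subset Z$ with the following properties:
over $U$, the map $a$ factors as a universal homeomorphism followed by a finite \'etale covering $\tilde{U}\ra U$;
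the group $G$ acts freely on the fibers of this covering; and $U$ misses the supports of those simple summands of $\mathcal{K}$ that have support smaller than $Z$.
For a point of $U$ with fiber $\Phi\subset\tilde{U}$, the stalk of $\mathcal{K}$ is the subspace of $\bar{\QQ}_l[\Phi]$ spanned by the vectors
\begin{equation}
\label{differences}
[\phi]-[\gamma\phi],\qquad \phi\in\Phi,\quad \gamma\in G.
\end{equation}
It is nonzero, so some simple summands have support $Z$. Thus the stabilizer of $Z$ has positive dimension.
As $Z$ is not a translate of an abelian surface, the reduced identity component of the stabilizer is an elliptic curve $E$.
All simple summands with support $Z$ are therefore invariant under this same $E$.

It follows that the largest open subset of $Z$ on which these summands have locally constant cohomology sheaves is stable under $E$.
It contains $U$, and hence every $E$-orbit $O\subset Z$ that meets $U$. So the local system $\mathcal{K}|_{O\cap U}$ extends to $O$.
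The inertia groups at the points of $O\smallsetminus U$ thus act on $\Phi$ by permutations fixing all vectors (\ref{differences}).
Since $G\neq 1$ acts freely on $\Phi$, such a permutation is the identity. Consequently the restriction of $\tilde{U}\ra U$ to $O\cap U$
extends to an \'etale covering of the genus-one curve $O$. The genus of a smooth curve over $k$ does not change under purely inseparable coverings,
so each component of $a^{-1}(O)$ dominating $O$ has geometric genus one.

Let $S\ra B$ be the Stein factorization of $S\ra Z/E$. We have just seen that $F$ has genus one.
The curve $Z/E$ generates the abelian variety $A/E$, which has dimension $q-1\geq 2$, so $g_B\geq 2$.
The group $G$ acts on $B$, and trivially on $H^1(B,\QQ_l)\subset H^1(S,\QQ_l)$. By the Lefschetz Formula, the fibration is $G$-invariant.
Finally, the nonconstant map of genus-one curves $F\ra O$ is $G$-invariant, which forces $G$ to act on $F$ by translations.
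\qed

\medskip
This proves the second theorem in the introduction, and has the following immediate consequence:

\begin{corollary}
Let $S$ be a minimal surface of general type with $q\geq 3$. If $S$ is not uniruled, then $\Aut_\nt(S)$ is abelian,
with at most two generators and cyclic $p$-part. If $S$ is not covered by curves of geometric genus at most one, then $\Aut_\nt(S)$ is trivial.
\end{corollary}

\begin{remark}
Since $S$ is of general type, the fibers in Theorem \ref{structure} have arithmetic genus at least two, so all of them are singular.
This cannot happen in characteristic zero, in accordance with \cite{Cai; Liu; Zhang 2013}.
By Theorem \ref{cyclic groups}, every cyclic group acts in this way. We do not decide here which of the non-cyclic groups permitted by Theorem \ref{structure} occur.
\end{remark}

\end{document}
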